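# When Does a Data Economy Grow Too Slowly? Sharp Bounds Under Multiple Uses of Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the data economy of Cong, Wei, Xie, and Zhang, consumption generates data that serve both production and innovation. Those authors characterize balanced growth with a slack data constraint and find numerically that the market supplies too little data, research, and growth. We compare the market with the planner along entire paths, from any initial condition, for any convex privacy cost and any concave data-generating function. If the elasticity of substitution $\gamma$ is at least two, the market employs fewer researchers and innovates more slowly than the planner at every date. The threshold is exact: for every $\gamma<2$, both rankings can be reversed. The balanced growth ranking holds for all parameters. With quadratic privacy costs, the market's long-run data usage is less than $\sqrt{1-1/\gamma}$ times the optimum, and its research employment and growth rate are less than $\max\{\sqrt{1-1/\gamma},1/\gamma\}$ times the optimum. These constants are best possible. Underuse of data does not extend to the transition: a young economy overuses data even while it innovates too slowly.

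## 1 Introduction

The data that firms use to make goods and to invent new ones are by-products of consumption. Moving a worker from production to research therefore has two effects on innovation. Research gains labor, but consumption falls, and research may lose data. Whether a market economy innovates too slowly then depends on more than the usual knowledge spillover.

Cong, Wei, Xie, and Zhang (2022), henceforth CWXZ, build a fully endogenous growth model with both uses of data. Their Propositions 1 and 2 characterize the balanced growth paths (BGPs) of the planner and the market when privacy costs are quadratic and the supply of data is not constrained by consumption. (Numbering refers to the arXiv version.) Their central conclusion is that the market underuses data, underemploys researchers, and grows too slowly. They identify the wedges behind this conclusion and compare the two BGPs numerically. They do not compare the allocations while the data constraint binds.

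We determine how far the conclusion holds. On the BGP it holds for all parameters, and for power privacy costs we find the exact range of each ratio of market to optimal outcomes (Proposition 3). Our main result concerns the whole path. The rankings of research and innovation hold at every date, in every economy of the model, if and only if $\gamma\ge2$ (Proposition 4). The ranking of data usage is reversed early in the transition (Corollary 1). To make these comparisons, we first prove that an optimal path and a unique equilibrium exist from every initial condition.

Our results belong to the literature on the efficiency of variety expansion. Without data, insufficient market growth is a classical result of Romer (1990) and Grossman and Helpman (1991). We adapt the latter's argument that a wrong initial value of innovation must explode or collapse. Benassy (1998), Jones and Williams (2000), and Alvarez-Pelaez and Groth (2005) obtain excessive research by separating the gain from variety from the markup or by adding negative externalities. Our reversal keeps the CES structure and comes from the data constraint.

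We also build on work on data and growth, including Jones and Tonetti (2020) and Farboodi and Veldkamp (2021). Cong, Xie, and Zhang (2021) study the feedback from consumption to data in a semi-endogenous model, where the market overuses data but has the optimal long-run growth rate. Li, Wang, and Yang (2024) find insufficient growth in a different model, in which data improve quality.

Section 2 presents the model, Section 3 the results, and Section 4 two numerical examples. Section 5 concludes, and the Appendix contains the proofs.

## 2 The Model

The economy is that of CWXZ, with a general privacy cost.

### 2.1 Representative Consumers

There are $L$ consumers, each with one unit of labor. Consumption $c$ is a CES index of $N$ varieties with elasticity $\gamma>1$, and it is the numeraire. A consumer who sells data $d$ maximizes

$$\int_0^\infty e^{-\rho t}[\ln c-\phi(d)]\,\mathrm dt\quad\text{subject to}\quad \dot a=ra+w+p_dd-c,\qquad d\le G(c),$$

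and a no-Ponzi condition, where $\rho>0$. We assume throughout:

- $\phi$ is convex and continuously differentiable on $[0,\infty)$, with $\phi'(d)>0$ for $d>0$. CWXZ take $\phi=\kappa d^2/2$.
- $G:(0,\infty)\to(0,\infty)$ is nondecreasing, concave, and differentiable.

Write $k(d)=d\phi'(d)$ and $h(c)=cG'(c)/G(c)$. Then $k$ increases from $0$ to $\infty$, and $k(d)/d$ is nondecreasing. The intercept $(1-h)G$ of the tangent to $G$ is nonnegative and nondecreasing. In particular, $0\le h\le1$ and $G(c)/c$ is nonincreasing.

The consumer's problem is concave. With multipliers $\mu>0$ and $\nu\ge0$, its optimality conditions are

$$\mu=\frac1c+\nu G'(c),\qquad \phi'(d)+\nu=\mu p_d,\qquad \nu\,[G(c)-d]=0,\qquad e^{-\rho t}\mu a\to0. \tag{1}$$

### 2.2 Incumbent Firms, Innovation Sector, and Data Intermediary

Every firm uses the nonrival data set $D=Ld$. An incumbent with labor $L_E$ produces $L_ED^\eta$. Entrants with labor $L_R$ create varieties at rate $\dot N=\varepsilon NL_R^{1-\xi}D^\xi$. Here $\eta,\xi\in(0,1)$ and $\varepsilon>0$. Put

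$$x=\ln N,\quad l=\frac{L_R}{L},\quad A=\varepsilon L,\quad \theta=\frac1{\gamma-1},\quad \beta=1-\frac1\gamma=\frac1{1+\theta},\quad \pi=\theta-\eta .$$

The incumbents' profit share, $\Gamma$ in CWXZ, equals $\beta\pi$. As in CWXZ we assume it is positive. Note that $\beta\theta=1-\beta=1/\gamma$. By symmetry across varieties,

$$c=Y/L=e^{\theta x}(1-l)(Ld)^\eta,\qquad \dot x=g=Al^{1-\xi}d^\xi. \tag{2}$$

Let $V$ be the value of a patent. The firms' first-order conditions, the intermediary's zero-profit condition, and asset pricing give

$$wL(1-l)=\beta Y,\quad wLl=(1-\xi)gNV,\quad p_ddL=\beta\eta Y+\xi gNV,\quad rV=\frac{\beta\pi Y}{N}+\dot V. \tag{3}$$

### 2.3 Equilibrium Definition

An equilibrium from $x(0)=x_0$ is a path with $l\in(0,1)$ and $0<d\le G(c)$ that satisfies (1)–(3), $\dot\mu/\mu=\rho-r$, and $aL=NV$. The budget constraint then holds by Walras' law. The functions $x,V,\mu$ are locally absolutely continuous, and the others are measurable. We identify paths that agree almost everywhere.

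The map $y\mapsto\ln G(e^y)$ is nondecreasing and 1-Lipschitz, and $\eta<1$. Hence the data constraint is equivalent to $d\le\bar d(x,l)$, where the *cap* $\bar d$ is the unique positive solution of

$$\bar d=G\big(e^{\theta x}(1-l)(L\bar d)^\eta\big).$$

The cap is a nondecreasing, locally Lipschitz function of $e^{\theta x}(1-l)$. It is strictly increasing if $G$ is.

Define

$$z=\frac{l}{(1-\xi)(1-l)},\qquad \psi=\eta+\xi z,\qquad q=\frac zg=\frac{l^\xi}{(1-\xi)A(1-l)d^\xi}=\frac{(z/d)^\xi}{A[(1-\xi)(1-l)]^{1-\xi}}. \tag{4}$$

By (3), $q=NV/(\beta Y)$ and $\psi=p_ddL/(\beta Y)$. These are the value of patents and the payment for data, relative to the production wage bill.

Set $m=\mu c$, $n=\nu d$, and $P=\mu NV/(\beta L)$. The equilibrium conditions become the static system

$$P=mq,\qquad m=1+h(c)n,\qquad k(d)+n=bm\psi,\qquad n\ge0,\quad d\le\bar d,\quad n(\bar d-d)=0, \tag{5}$$

with $b=\beta$, together with

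$$\dot x=g,\qquad \dot P/P=\rho+g-\pi/q,\qquad e^{-\rho t}P\to0. \tag{6}$$

Conversely, a solution of (5)–(6) with locally Lipschitz $m/c$ is an equilibrium. To see this, set $\mu=m/c$, $\nu=n/d$, $V=\beta LP/(\mu N)$, and $r=\rho-\dot\mu/\mu$, and read $w$ and $p_d$ from (3).

## 3 Data Uses and the Growth Gap

Subscripts $s$ and $c$ denote the planner and the market, and stars denote BGP values. For $b\in\{\beta,1\}$, let $Q_b(l)$ be the value of $q$ at $d=k^{-1}(b\psi)$. Along this curve $z/d$ is nondecreasing in $l$, because $z/\psi$ and $k(d)/d$ are. By (4), $Q_b$ increases strictly from $0$ to $\infty$. Each of the following systems therefore has exactly one solution:

$$\begin{aligned}(l_s^*,d_s^*):&\qquad k(d)=\psi,&&\rho q=\theta;\\ (l_c^*,d_c^*):&\qquad k(d)=\beta\psi,&&\rho q+z=\pi.\end{aligned} \tag{7}$$

For quadratic $\phi$, these are the BGPs in Propositions 1 and 2 of CWXZ. We call a pair $(l,d)$ *feasible at* $x$ if $d\le\bar d(x,l)$.

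### 3.1 Optimal Allocation

The planner maximizes consumers' utility subject to (2) and the data constraint. We evaluate a path by the upper limit of its finite-horizon utilities.

**Proposition 1.** *An optimal path exists from every $x_0$. Along every optimal path, $x\to\infty$, and (5) holds with $b=1$ and some $P(t)\ge\theta/\rho$. The planner uses all available data while $(l_s^*,d_s^*)$ is infeasible, and chooses that pair once it is feasible.*

Appendix A.1 contains the proof. The planner values knowledge at no less than $\theta/\rho$ because, in addition to raising consumption, knowledge relaxes future data constraints.

### 3.2 Decentralized Economy

**Proposition 2.** *There is exactly one equilibrium from every $x_0$. Its allocation is continuous, $x\to\infty$, and $k(d)<1/\gamma$ at all dates. Consumers sell all their data while $(l_c^*,d_c^*)$ is infeasible, and the economy stays at that pair once it is feasible.*

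Appendices A.2 and A.3 contain the proof. Each economy reaches its BGP in finite time if $\sup G$ exceeds its BGP data usage. The ceiling $k(d)<1/\gamma$ does not involve $\varepsilon$, $\xi$, or $\eta$, so no improvement in these technologies can lift the market's data usage above it.

### 3.3 Misallocation in the Long Run

**Proposition 3.** *For all parameters, $l_c^*<l_s^*$, $k(d_c^*)<\beta k(d_s^*)$, and $g_c^*<g_s^*$.*

*Suppose further that $\phi=\kappa d^p/p$ with $p\ge1$, and fix $\gamma,\kappa,p,\rho,L$. As $(\varepsilon,\xi,\eta)$ ranges over its admissible values, $d_c^*/d_s^*$ ranges over exactly $(0,B)$, and each of $l_c^*/l_s^*$ and $g_c^*/g_s^*$ ranges over exactly $(0,M)$, where*

$$B=(1-1/\gamma)^{1/p},\qquad M=\max\{B,\,1/\gamma\}.$$

Appendix A.4 contains the proof. The constant $B$ reflects the markdown on data. The constant $1/\gamma$ is the limit that profits place on the market's research share. Output grows at rate $\theta g$ on a BGP, so the same range applies to output growth.

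### 3.4 Misallocation Along the Transition

**Proposition 4.** *Compare the equilibrium with any optimal path from the same $x_0$.*

*(i) If $\gamma\ge2$, then for all $\phi$, $G$, $x_0$, and remaining parameters,*

$$l_c(t)<l_s(t),\qquad g_c(t)<g_s(t),\qquad N_c(t)<N_s(t)\qquad\text{for all }t>0.$$

*(ii) If $\gamma<2$, then for all admissible $\eta,\phi,\rho,L$ and every linear $G$, there are $\xi,\varepsilon,x_0$ for which all three inequalities are strictly reversed on an initial interval of time.*

Appendix A.5 contains the proof. To see where the threshold comes from, note that current output is worth more when it also generates scarce data. For the planner, this multiplies its value by at most $1/(1-\psi)$ when $\psi<1$, so $\rho q\ge\theta(1-\psi)$. A stationary market has $\rho q=\pi-z<\theta-\psi$. The first bound dominates the second exactly when $\theta\le1$, that is, when $\gamma\ge2$. The proof extends this comparison to nonstationary paths with different stocks of knowledge.

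When $\gamma<2$, profits can draw so much labor into research that the market attains the highest feasible rate of innovation. The planner, who also values current consumption, stops short of that rate.

**Corollary 1.** *Let $\gamma\ge2$, let $G$ be strictly increasing with $\sup G>d_s^*$, and suppose $\bar d(x_0,l_c^*)\le d_c^*$. Then $d_c(t)>d_s(t)$ on an initial interval, and $d_c(t)<d_s(t)$ for all large $t$.*

If $G(0+)=0$, the condition on $x_0$ holds whenever the initial number of varieties is small. A young market economy keeps too many workers in production, and so it generates and sells more data than the planner would.

## 4 Numerical Analysis

CWXZ's baseline has $\gamma=4$, $\eta=0.1$, $\xi=0.5$, $\kappa=0.2$, $\rho=0.03$, and $\varepsilon=L=1$. Proposition 3 gives $B=M\approx0.866$, while the three ratios in their Table 2 are all about $0.10$.

Now take $G(c)=c$. A BGP becomes feasible at $N=[d^{0.9}/(1-l)]^3$, which is about $0.95$ for the market and $1.9\times10^6$ for the planner. The comparison of BGPs thus applies only at very large $N$. Proposition 4 covers all earlier dates.

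For a reversal, change only $\gamma$ to $3/2$ and $\varepsilon$ to the value, about $0.6905$, at which $g_c^*=0.54$. Then $l_c^*=9/19$, $d_c^*=\sqrt{5/3}$, and $\psi_c^*=1$. Start at $N\approx1.546$, where this pair is just feasible. By Appendix A.5, the planner initially employs fewer researchers and innovates more slowly than the market.

## 5 Conclusion

When data serve both production and innovation, the market's BGP always features too little data, research, and growth. The shortfalls in research and innovation are guaranteed at every date exactly when $\gamma\ge2$. Data usage can be excessive early on, so its level is a poor guide to whether a young economy innovates enough.

We have kept CWXZ's logarithmic utility of consumption. We have not described all economies with $\gamma<2$ in which a reversal occurs, or shown that the two data paths cross only once.

## Appendix A: Proofs

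### A.1 Optimal Allocation

**The static problem.** Flow utility is $\theta x+u(l,d)$, where $u=\ln(1-l)+\eta\ln(Ld)-\phi(d)$. For $P>0$, let

$$H(x,P)=\max\{u+Pg:\ 0\le l<1,\ 0<d\le\bar d(x,l)\}.$$

Since $\phi$ grows at least linearly and $\xi<1$, the upper level sets of $u+Pg$ are compact in $[0,1)\times(0,\infty)$, uniformly for bounded $P$. By Berge's maximum theorem, $H$ is continuous and its maximizers form an upper hemicontinuous, compact-valued correspondence.

Every maximizer has $l>0$. Indeed, raising $l$ from zero gains order $l^{1-\xi}$ and costs $O(l)$, because the cap is locally Lipschitz. Thus $H$ is strictly increasing and unbounded in $P$. It is nondecreasing in $x$.

Use $(c,d)$ as variables, with $1-l=ce^{-\theta x}(Ld)^{-\eta}$. The constraint $d\le G(c)$ has a nonzero gradient, so a maximizer has a Kuhn–Tucker multiplier $\nu\ge0$. Set $n=\nu d$ and $m=P(1-l)\,\partial g/\partial l=P/q$. The first-order conditions are $m=1+hn$ and $k(d)+n=\eta m+\xi Pg=m\psi$. This is (5) with $b=1$.

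In the same way, $u+(\theta/\rho)g$ attains its unconstrained maximum $H^*$ only at $(l_s^*,d_s^*)$.

**The value function.** Let $j(x,\omega)$ be the least $j\ge0$ with $H(x,\theta/\rho+j)\ge\omega$. This function is continuous, and it is bounded on $\{x\ge x_0,\ \omega\le H^*\}$. By Peano's theorem, we can solve $J'=j(x,\rho J)$ backward on $[x_0,X]$ from $\rho J(X)=H^*$. The solution satisfies

$$H(x,\theta/\rho)\le\rho J(x)\le H^*. \tag{A.1}$$

The upper bound holds because $J'\ge0$. If the lower bound failed at some point, $J$ would be constant to its right, contradicting the terminal condition.

Letting $X\to\infty$ and applying the Arzelà–Ascoli theorem gives a $C^1$ solution on $[x_0,\infty)$ satisfying (A.1). Then $W=\theta x/\rho+J$ obeys

$$\rho W=\theta x+H(x,W'),\qquad \theta/\rho\le W'\le\text{const}.$$

**Verification.** Along any feasible path,

$$\int_0^Te^{-\rho t}(\theta x+u)\,\mathrm dt=W(x_0)-e^{-\rho T}W(x(T))-\int_0^Te^{-\rho t}\big[H(x,W')-u-W'g\big]\mathrm dt.$$

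The bracket is nonnegative and $W$ is bounded below. So utility is at most $W(x_0)$, and it is strictly less unless the bracket vanishes almost everywhere.

On the maximizers of $H(x,W'(x))$, the rate $g$ is bounded above, because $W'$ is bounded and $H\ge H(x_0,\theta/\rho)$. By upper hemicontinuity, it is also bounded away from zero on bounded sets of $x$. Take a Borel selection of maximizers and invert $t=\int_{x_0}^x\mathrm dy/g(y)$. This gives a path that attains $W(x_0)$. Hence optimal paths exist, each uses a maximizer at almost every date, and each has $x\to\infty$.

If $(l_s^*,d_s^*)$ is feasible at $x$, then (A.1) gives $W'(x)=\theta/\rho$, and that pair is the only maximizer. Conversely, a maximizer with $n=0$ has $Q_1(l)=W'\ge\theta/\rho$. It follows that $l\ge l_s^*$ and $d\ge d_s^*$, so $(l_s^*,d_s^*)$ is feasible. This proves Proposition 1. ∎

### A.2 The Static System

Suppose $b\psi<1$. Then (5) gives $n(1-bh\psi)=b\psi-k(d)$, and it has exactly one solution for given $(x,l)$:

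$$d=\min\{\bar d(x,l),k^{-1}(b\psi)\},\qquad m=1+\frac{h\,(b\psi-k(d))}{1-bh\psi}=\frac{1-hk(d)}{1-bh\psi}\in\Big[1,\frac1{1-b\psi}\Big]. \tag{A.2}$$

Write $q_b(x,l)$ and $\Pi_b(x,l)$ for the resulting values of $q$ and $P$. Both are continuous and tend to zero as $l\to0$. Since $z/d$ is nondecreasing in $l$, (4) shows that $q_b$ is increasing in $l$ and nonincreasing in $x$ and $b$.

We abbreviate $\Pi=\Pi_\beta$. It is defined whenever $\psi\le\theta$, and there $m\le1/\beta$. Let

$$\alpha(\psi)=\frac{\theta\,\big(\max\{\sqrt{\beta\psi}-\sqrt\xi,\,0\}\big)^2}{1-\beta\psi},$$

which is nondecreasing in $\psi$.

**Lemma A.1.** *Consider two solutions of (5) with $b=\beta$, indexed $0$ and $1$, with $\psi_0\le\theta$.*

*(a) If $x_1=x_0$ and $l_1>l_0$, then $\ln(P_1/P_0)\ge\xi(1-\xi)(l_1-l_0)$. No bound on $\psi_1$ is needed.*

*(b) If $l_1=l_0$ and $x_1>x_0$, then $\ln(P_1/P_0)\le\alpha(\psi_0)(x_1-x_0)$.*

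*(c) If $l_1>l_0$, $\psi_1\le\theta$, and $e^{\theta x_1}(1-l_1)=e^{\theta x_0}(1-l_0)$, then $P_1>P_0$.*

*Proof.* (a) Let $\lambda=(1-l_1)/(1-l_0)<1$.

Suppose first that $n_0=0$. Then $m_0=1$ and $k(d_1)/k(d_0)\le m_1\psi_1/\psi_0\le m_1z_1/z_0$. Since $k(d)/d$ is nondecreasing, $d_1/d_0\le m_1z_1/z_0$. By (4),

$$P_1/P_0\ge(m_1/\lambda)^{1-\xi}\ge e^{(1-\xi)(l_1-l_0)}.$$

Suppose next that $n_0>0$. Then $d_1\le\bar d(x_0,l_1)\le d_0$, so $k(d_1)<\beta\psi_0$ and $n_1>0$. Both solutions lie on the cap, and $c_1/c_0=\lambda(d_1/d_0)^\eta<1$. Concavity of $G$ gives

$$h_1\ge G'(c_0)c_1/d_1=\lambda h_0(d_0/d_1)^{1-\eta}\ge\lambda h_0.$$

Since also $\lambda z_1\ge z_0$,

$$m_1=1+h_1n_1\ge1+\beta h_0m_1(\lambda\eta+\xi z_0)-h_0k(d_0).$$

With $E=1-\beta h_0\xi z_0$ and $F=\beta h_0\eta$, this reads $m_1(E-\lambda F)\ge m_0(E-F)>0$. Moreover,

$$(E-F)-\lambda(E-\lambda F)=(1-\lambda)\big(E-(1+\lambda)F\big)\ge0,$$

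because $E-2F=1-\beta h_0(\psi_0+\eta)\ge1-\beta(\theta+1)=0$. Hence $m_1\ge\lambda m_0$, and (4) gives $P_1/P_0\ge(l_1/l_0)^\xi\ge e^{\xi(l_1-l_0)}$.

(b) Put $\sigma=\beta\psi_0$ and $\Delta=x_1-x_0$. We have $d_1\ge d_0$ and $P_1/P_0=(m_1/m_0)(d_0/d_1)^\xi$, so we may assume $m_1>m_0$. By (A.2), both solutions then lie on the cap, $h_1>h_0$, and

$$m_1/m_0\le(1-\sigma h_0)/(1-\sigma h_1).$$

Since $c_1/c_0=e^{\theta\Delta}(d_1/d_0)^\eta>1$, concavity gives

$$h_1\le e^{\theta\Delta}h_0,\qquad (1-h_1)d_1\ge(1-h_0)d_0.$$

In particular, $0<h_0<h_1<1$. Let $\omega=\min\{1,\sqrt{\xi/\sigma}\}$. For $0<h<1$, the Cauchy–Schwarz inequality applied to $1-\sigma h=(1-h)+(1-\sigma)h$ gives

$$\frac{\sigma}{1-\sigma h}\le\frac{\sigma\omega^2}{1-h}+\frac{\sigma(1-\omega)^2}{(1-\sigma)h}\le\frac{\xi}{1-h}+\frac{\alpha(\psi_0)}{\theta h}.$$

Integrating from $h_0$ to $h_1$ yields $\ln(m_1/m_0)\le\xi\ln(d_1/d_0)+\alpha(\psi_0)\Delta$, as required.

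(c) If $n_0=0$, the first case of (a) applies, since it did not use $x_1=x_0$. If $n_0>0$, the two solutions have the same $d$, $c$, and $h$. Then $m_1\ge m_0$ and $q_1>q_0$. ∎

**Lemma A.2.** *There is $\bar z\ge\pi$ such that $\bar\psi=\eta+\xi\bar z<\theta$ and $\bar\alpha=\alpha(\bar\psi)\le1-\pi/\bar z$.*

*Proof.* Let $\sigma(\omega)=\beta(\eta+\xi\pi/\omega)$. If $\sigma(1)\le\xi$, take $\bar z=\pi$.

Otherwise, since $\sigma(\xi)=\beta\theta<1$, some $\omega\in(\xi,1)$ solves $\omega^2\sigma(\omega)=\xi$. Take $\bar z=\pi/\omega$, so that $\bar\psi<\theta$. With $\sigma=\sigma(\omega)$,

$$(1+\theta)\sigma=\eta+\pi\omega\sigma<1+\theta\omega\sigma.$$

Thus $\theta\sigma(1-\omega)<1-\sigma$, and $\bar\alpha=\theta\sigma(1-\omega)^2/(1-\sigma)\le1-\omega$. ∎

### A.3 Decentralized Economy

**Step 1: a truncated system.** Let $\bar l$ correspond to $\bar z$, and let $S=\{(x,P):P\ge\Pi(x,\bar l)\}$. Define $\ell(x,P)=\bar l$ on $S$. Off $S$, let $\ell(x,P)$ be the unique $l<\bar l$ with $\Pi(x,l)=P$. By Lemma A.1(a), every solution of (5) with $b=\beta$ has $l=\ell(x,P)$ off $S$ and $l\ge\bar l$ on $S$.

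The function $\ell$ is Lipschitz in $\ln P$ by part (a) of that lemma. It is also Lipschitz in $x$. Indeed, when $x$ rises by $\Delta$ with $P$ fixed, parts (a) and (b) show that $\ell$ falls by at most $\bar\alpha\Delta/[\xi(1-\xi)]$. Parts (a) and (c) show that $e^{\theta x}(1-\ell)$ cannot fall, so $\ell$ rises by at most $\theta\Delta$.

The *truncated system* consists of the two differential equations in (6), evaluated at $l=\ell(x,P)$ with $d$ from (A.2). It is locally Lipschitz, and it has $q\le P$ and $g<\bar g=A\,[k^{-1}(1)]^\xi$.

**Step 2: paths that enter $S$ explode.** Along an equilibrium or a solution of the truncated system, Lemma A.2 gives

$$\frac{\mathrm d}{\mathrm dt}(\ln P-\bar\alpha x)\ge\rho+\pi g\Big(\frac1{\bar z}-\frac1z\Big).$$

The right side is at least $\rho$ on $S$. By continuity of $\ell$, it is positive near each point of $S$. Lemma A.1(b) then shows that a path in $S$ remains there for a further interval of time. As $S$ is closed, the path remains there forever, with $\dot P/P\ge\rho$.

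This violates $e^{-\rho t}P\to0$. So every equilibrium avoids $S$, solves the truncated system, and has $\psi<\theta$. In particular, $k(d)\le\beta\psi<1/\gamma$.

**Step 3: bounds.** Put $P_-=\pi/(\rho+\bar g)$ and $P_+=q_\beta(x_0,\bar l)/\beta>P_-$. For $x\ge x_0$, every point with $P\ge P_+$ is in $S$. In the truncated system $\dot P\le(\rho+\bar g)P-\pi$, so a path below $P_-$ reaches zero in finite time. Every equilibrium therefore lies in the strip $P_-\le P\le P_+$.

On this strip, for $x\ge x_0$, $d$ is bounded away from zero, and either $\ell=\bar l$ or $q\ge\beta P_-$. By (4), $\ell$ is bounded away from zero, so $g\ge\underline g$ for some $\underline g>0$. Thus $x\to\infty$, and we can use $x$ in place of time:

$$\frac{\mathrm d\ln P}{\mathrm dx}=f(x,P)=1+\frac{\rho q-\pi}{z}. \tag{A.3}$$

**Step 4: existence.** We have $f<0$ at $P_-$, and $f>0$ at $P_+$ because $\bar z\ge\pi$. Solutions started in the strip at $x=X$ therefore stay in it when continued backward to $x_0$. Letting $X\to\infty$, the Arzelà–Ascoli theorem gives a solution in the strip on $[x_0,\infty)$.

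This solution is bounded, so it avoids $S$ by Step 2, and it satisfies (5)–(6). Since $m/c=P/(qc)$ is locally Lipschitz, it is an equilibrium.

**Step 5: uniqueness.** As $x\to\infty$, we have $c\to\infty$ and $m\to1$, uniformly in $l\le\bar l$. If $G$ is unbounded, this is because the cap is eventually slack. If $G$ is bounded, then $cG'(c)\le2[G(c)-G(c/2)]\to0$, so $h\to0$.

An equilibrium thus satisfies $\dot P\ge(\rho+\underline g)P-\pi-o(1)$. Since $P$ is bounded, $\limsup P\le\pi/(\rho+\underline g)$, and so $\rho q<\pi$ eventually.

Two distinct solutions of (A.3) cannot cross. Suppose two equilibria have $P_1(x)>P_0(x)$. Then $z_1>z_0$ and $q_1>q_0$, and for large $x$,

$$\frac{\mathrm d}{\mathrm dx}\ln\frac{P_1}{P_0}=\frac{\pi-\rho q_0}{z_0}-\frac{\pi-\rho q_1}{z_1}\ge\frac{\rho(q_1-q_0)}{\bar z}>0.$$

So $P_1-P_0$ stays bounded away from zero. Because $m\to1$, the same is eventually true of $q_1-q_0$. Then $P_1/P_0\to\infty$, contradicting Step 3.

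**Step 6: the two phases.** If $(l_c^*,d_c^*)$ is feasible at $x$, the constant path is an equilibrium from $x$, and hence the only one.

Suppose it is infeasible at $x$ but the equilibrium has $n=0$ there. Then $l<l_c^*$, since otherwise $d_c^*\le d\le\bar d(x,l_c^*)$. So $P=Q_\beta(l)$ and $\dot P=\rho Q_\beta(l)+z-\pi<0$. Continue these two equations forward, ignoring the cap. Both $l$ and $d$ fall while $x$ rises, so the cap is respected. By uniqueness for the truncated system, this continuation is the equilibrium. But $P$ then falls below $P_-$, a contradiction. This proves Proposition 2. ∎

### A.4 Long-Run Comparison

**The ranking.** We have $Q_1(l_c^*)<Q_\beta(l_c^*)<\pi/\rho<Q_1(l_s^*)$. So $l_c^*<l_s^*$, and the other two inequalities follow from (7) and (2).

**The bounds.** Now let $k(d)=\kappa d^p$, and write $R_l,R_d,R_g$ for the three ratios. Then $R_d<B$. From (7), $1/z_c^*=(1+\rho/g_c^*)/\pi$ and $1/z_s^*=\rho/(\theta g_s^*)$. Using $1/l=1+1/[(1-\xi)z]$, $\pi<\theta$, and $1+1/\theta=\gamma$, we obtain

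$$\frac1{l_c^*}>\gamma+\frac1{R_g}\Big(\frac1{l_s^*}-1\Big)\ge\frac{\min\{\gamma,1/R_g\}}{l_s^*}.$$

Thus $R_l<\max\{1/\gamma,R_g\}$. If $R_g\ge M$, then both $R_l$ and $R_d$ are less than $R_g$, which contradicts $R_g=R_l^{1-\xi}R_d^\xi$. Hence $R_g<M$ and $R_l<M$.

**Sharpness.** The ratios are continuous on a connected parameter set, so it suffices to approach the endpoints. Note that $AQ_b(l)$ does not depend on $A$.

First let $A\to0$. In both economies $l\to0$ and $\psi\to\eta$, while $q_c^*/q_s^*\to\pi/\theta$. By (4),

$$R_d\to B,\qquad R_l\to B(\pi/\theta)^{1/\xi},\qquad R_g\to B(\pi/\theta)^{(1-\xi)/\xi}.$$

The last two limits tend to $B$ as $\eta\to0$, and to zero as $\xi\to0$.

Next let $A\to\infty$. Then $l_s^*\to1$ and $d_s^*\to\infty$, while $k(d_c^*)<1/\gamma$. So $R_d\to0$.

Finally, fix $A>\rho/\pi$ and let $\xi\to0$. Both data levels stay in a compact subset of $(0,\infty)$, because

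$$\beta\eta\le k(d_c^*)<k(d_s^*)\le\eta+\xi\theta A(d_s^*)^\xi/\rho.$$

So $d^\xi\to1$, and (7) becomes $\rho l^\xi=\theta A(1-l)+o(1)$ for the planner and $(\rho+Al)l^\xi=\pi A(1-l)+o(1)$ for the market. Since $\pi A>\rho$, both labor shares stay away from zero. Therefore $l^\xi\to1$, $g/(Al)\to1$, and

$$l_s^*\to1-\frac{\rho}{\theta A},\qquad l_c^*\to\frac{\pi A-\rho}{(1+\pi)A}.$$

Letting $A\to\infty$ and then $\eta\to0$ sends the limits of $R_l$ and $R_g$ to $\theta/(1+\theta)=1/\gamma$. This proves Proposition 3. ∎

### A.5 Comparison at Every Date

**Proof of Proposition 4(i).** Here $\theta\le1$. Regard the equilibrium variables as continuous functions of $x$, written without subscripts. Recall that $\psi<\theta$. Define the decreasing function

$$\Phi(\psi)=\frac{\theta-\psi}{1-\beta\psi}.$$

*Step 1. If $\rho q\ge\theta-\psi$ at $x$, then $P$ and $l$ are strictly larger immediately to the right of $x$.*

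By (A.3), $f\ge1-\xi$ at $x$. Since $\sigma=\beta\psi<1/\gamma\le1/2$,

$$\alpha(\psi)\le\frac{\max\{\sigma-\xi,0\}}{1-\sigma}\le\max\{1-2\xi,0\}<1-\xi.$$

For $y$ slightly above $x$, we thus have $P(y)>P(x)$, and Lemma A.1(b) gives $P(y)>\Pi(y,l(x))$. Lemma A.1(a) then gives $l(y)>l(x)$.

*Step 2. The equilibrium satisfies $\rho P<\Phi(\psi)$ everywhere.*

If $\rho P\ge\Phi(\psi)$ at some point, then $\rho q\ge\theta-\psi$ there, because $m\le1/(1-\beta\psi)$. By Step 1, the inequality $\rho P\ge\Phi(\psi)$ persists immediately to the right. The set where it holds is closed, so it holds forever. Then $f\ge1-\xi$ forever, which contradicts the boundedness of $P$.

*Step 3. If $\psi<1$, then*

$$\Pi_\beta(x,l)\ge\frac{1-\psi}{1-\beta\psi}\,\Pi_1(x,l). \tag{A.4}$$

Let $m_b$ and $d_b$ be the values in (A.2), and let $h$ be the elasticity at the solution with $b=1$. If $k(d_1)\le\beta\psi$, then $d_\beta=d_1=\bar d$ and $m_\beta/m_1=(1-h\psi)/(1-\beta h\psi)$. Otherwise, $m_1\le(1-\beta h\psi)/(1-h\psi)$ and $m_\beta\ge1$. In both cases $m_\beta/m_1\ge(1-\psi)/(1-\beta\psi)$, since $h\le1$. As $q_\beta\ge q_1$, (A.4) follows.

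For Steps 4–6, let $(l_s,d_s)$ be any maximizer of $H(x',P_s)$, where $x'\ge x_0$ and $P_s\ge\theta/\rho$.

*Step 4. We have $l(x')<l_s$.*

Otherwise $\psi_s\le\psi(x')<1$ and $P_s=\Pi_1(x',l_s)$. By Lemma A.1(a), (A.4), and $\theta\le1$,

$$\rho P(x')\ge\rho\Pi_\beta(x',l_s)\ge\frac{\theta(1-\psi_s)}{1-\beta\psi_s}\ge\Phi(\psi_s)\ge\Phi(\psi(x')).$$

This contradicts Step 2.

*Step 5. We have $l(x)<l_s$ for every $x\in[x_0,x']$.*

Suppose $l(x)\ge l_s$. Then $\psi_s\le\psi(x)<1$. The monotonicity of $q_b$ and (A.2) give

$$\rho q(x)\ge\rho q_1(x',l_s)=\frac{\rho P_s}{m_s}\ge\theta(1-\psi_s)\ge\theta-\psi(x).$$

By Step 1, the inequality $l\ge l_s$ persists immediately to the right of $x$. By closedness, it persists up to $x'$. This contradicts Step 4.

*Step 6. We have $g(x)<g_s$ for every $x\in[x_0,x']$.*

Write $(l,d)$ for the market's choice at $x$, and suppose $g\ge g_s$. Since $l<l_s$, we have $d>d_s$. Then $k(d_s)<k(d)\le\beta\psi<\psi_s$, so $n_s>0$ and $d_s=G(c_s)$.

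The pair $(l,d)$ is feasible at $x'$. Let $\hat c$ be the consumption it yields there. From $G(\hat c)\ge d>G(c_s)$ we get $\hat c>c_s$. Since $G(c)/c$ is nonincreasing, $\hat c/c_s\ge d/d_s$. As $k(d)<1$,

$$u(l,d)-u(l_s,d_s)=\ln\frac{\hat c}{c_s}-\phi(d)+\phi(d_s)\ge\int_{d_s}^{d}\frac{1-k(y)}{y}\,\mathrm dy>0.$$

So $(l,d)$ gives a strictly larger value of $u+P_sg$ than the maximizer does, a contradiction.

*Step 7. Comparison at equal dates.*

Let $T(x)=\int_{x_0}^x\mathrm dy/g(y)$ be the date at which the market reaches $x$. By Appendix A.1 and Step 6,

$$\frac{\mathrm d}{\mathrm dt}T(x_s(t))=\frac{g_s(t)}{g(x_s(t))}>1\quad\text{almost everywhere}.$$

Hence $x_s(t)>x_c(t)$ for $t>0$. Steps 5 and 6, with $x=x_c(t)$ and $x'=x_s(t)$, give the other two inequalities. ∎

**Proof of Proposition 4(ii).** Now $\eta+\pi=\theta>1$, so we can choose $\xi<1$ with $z^*=(1-\eta)/\xi<\pi$. Let $l^*$ correspond to $z^*$, so that $\psi=1$, and let $d^*=k^{-1}(\beta)$. Choose $\varepsilon$ so that

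$$A(l^*)^{1-\xi}(d^*)^\xi=\frac{\rho z^*}{\pi-z^*}.$$

By (7), $(l^*,d^*)$ is the market's BGP. Since $G$ is linear, we can choose $x_0$ with $\bar d(x_0,l^*)=d^*$. By Proposition 2, the market is on its BGP from date zero.

The cap at $x_0$ is proportional to $(1-l)^{1/(1-\eta)}$. Growth along the cap is therefore proportional to $l^{1-\xi}(1-l)^{\xi/(1-\eta)}$, which is maximized exactly at $z=(1-\eta)/\xi$. So $(l^*,d^*)$ is the unique feasible pair that maximizes $g$ at $x_0$.

Any maximizer for the planner at $x_0$ satisfies (5) with $b=h=1$, and hence

$$m(1-\psi)=1-k(d).$$

If $l\ge l^*$, the left side is nonpositive. But then $d\le d^*$, so the right side is at least $1-\beta>0$. Every maximizer thus has $l<l^*$ and $g<g_c^*$. By upper hemicontinuity and the continuity of $W'$, the same holds for $x$ near $x_0$. Integrating the growth rates gives $N_s(t)<N_c(t)$ for small $t>0$. ∎

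**Proof of Corollary 1.** By Proposition 2, $d_c(0)=\bar d(x_0,l_c(0))$. By Step 4 above, every maximizer for the planner at $x_0$ has $l>l_c(0)$. Since $G$ is strictly increasing, it has $d\le\bar d(x_0,l)<d_c(0)$. Upper hemicontinuity and the continuity of $d_c(t)$ extend this inequality to an initial interval. Since $\sup G>d_s^*>d_c^*$, both economies reach their BGPs in finite time, and thereafter $d_c(t)<d_s(t)$. ∎
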